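\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\SRHom}{\mathsf{R}\mathcal{H}om}
\newcommand{\SEnd}{\mathcal{E}nd}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
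\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}

\title{Algebraic stacks with a single compact generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the quasi-compact and quasi-separated algebraic stacks whose derived category is generated by one compact object. They are the stacks that carry a compact object in which every irreducible representation of every stabilizer occurs. Every compact generator satisfies the effective bound that Lipman and Neeman proved for schemes. For noetherian stacks, and for stacks with finite stabilizers, the criterion reduces to three conditions on automorphism groups. The characteristic is arbitrary, the stabilizers need not be affine, and the diagonal need not be separated.
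\end{abstract}
\maketitle

\section*{Introduction}
Hall and Rydh proved that $\Dqc(X)$ has a single compact generator when $X$ is quasi-compact with quasi-finite and separated diagonal \cite[Thm.~A]{HR17}. We find all stacks for which this conclusion holds, and we make it effective.

\begin{maintheorem}\label{T:A}
For a quasi-compact and quasi-separated algebraic stack $X$, the following are equivalent.
\begin{enumerate}
\item $\Dqc(X)$ is generated by a single compact object.
\item $X$ is $1$-crisp.
\item There is a compact object $P$ such that, at every geometric point $x$, each irreducible representation of the stabilizer $G_x$ is a subquotient of $H^*(\mathsf{L}x^*P)$.
\end{enumerate}
When they hold, every compact generator $P$ admits an integer $d$ with the following property: if $M\in\Dqc(X)$ and $\mathcal{H}^n(M)\neq0$, then $\Hom(P,M[i])\neq 0$ for some $i\geq n-d$.
\end{maintheorem}

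Here $1$-crisp \cite[Def.~8.1]{HR17} means that for each representable, separated, quasi-compact and \'etale $X'\to X$, the category $\Dqc(X')$ has a single compact generator and each closed constructible subset of $X'$ is the support of a perfect complex. For schemes, the generator is due to Bondal and Van den Bergh \cite{BV03} and the bound to Lipman and Neeman \cite[Thm.~4.2]{LN07}. For stacks with quasi-finite and separated diagonal, the bound was predicted in \cite{HR17} and left open in \cite{HLLP25}.

Under mild finiteness assumptions, the criterion can be read off from automorphism groups.

\begin{maintheorem}\label{T:B}
Let $X$ be a quasi-compact and quasi-separated algebraic stack. Assume that $X$ has finitely presented inertia (e.g., $X$ is noetherian), or proper stabilizers, or affine stabilizers and finitely many residue characteristics. Then $\Dqc(X)$ has a single compact generator if and only if
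\begin{itemize}
\item[(i)] each geometric stabilizer has finitely many irreducible representations;
\item[(ii)] no geometric stabilizer of positive characteristic contains $\Ga$; and
\item[(iii)] if $\Lambda$ is a valuation ring of characteristic $p>0$, then no object of $X(\Lambda)$ has an automorphism of order $p$ that becomes trivial over the fraction field.
\end{itemize}
\end{maintheorem}

Condition (iii) holds when the diagonal is separated. Some finiteness assumption is needed in Theorem~\ref{T:B}, even over $\Q$ (Example~\ref{E:uniform}).

\begin{corollary*}
Among quasi-compact and quasi-separated algebraic stacks:
\begin{enumerate}
\item a stack with quasi-finite diagonal has a single compact generator exactly when it satisfies \textup{(iii)};
\item a $\Q$-stack with affine stabilizers has one exactly when the identity components of its stabilizers are unipotent; and
\item the quotient of a variety by an algebraic group has one exactly when the stabilizers satisfy \textup{(i)} and \textup{(ii)}.
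\end{enumerate}
\end{corollary*}

\subsection*{Related results}
Theorem~\ref{T:B} for the classifying stack of a group over a field is part of \cite[Thm.~A]{HR15}, and the necessity of (ii) comes from \cite{HNR19}. Single compact generators exist on Deligne--Mumford $\Q$-stacks with non-separated diagonal \cite[Thm.~7.4]{HR18}. On a regular stack with quasi-finite diagonal, Lank \cite{Lan26} constructs a single perfect generator, which is compact if the stack is concentrated. He asks whether a compact one exists in general; the Corollary and Example~\ref{E:nonsep} answer this. Generation by a \emph{set} of compact objects is treated in \cite{AHHR} for stacks with affine diagonal and closed points of positive characteristic, and in \cite{Hal22} for smooth stacks in characteristic zero.

Several of our arguments adapt earlier ideas. Lemma~\ref{L:extend} is modelled on Efimov's proof that compact generation is stable under extensions of dualizable categories \cite[\S3]{Efi24}. The deformation argument in \S\ref{S:charts} follows \cite{AHR20}. Presentations with connected fibers are used as in \cite{Ryd23}, and Proposition~\ref{P:abelian} uses a groupoid version of the extension theorem for homomorphisms of semi-abelian schemes \cite[I.2.7]{FC90}.

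\subsection*{Contents of this paper}
After the preliminaries of \S\ref{S:small}, we construct compact objects along a gerbe in \S\ref{S:charts} and extend them to the whole stack in \S\ref{S:extend}. The core of Theorem~\ref{T:A} is \S\ref{S:detect}, where one such object is shown to suffice on each stratum. Sections \ref{S:covers} and \ref{S:full} are needed only for Theorem~\ref{T:B}; they produce a compact object with full support. Both theorems are proved in \S\ref{S:proofs}.

\subsection*{Notations and assumptions}
All stacks are algebraic, quasi-compact and quasi-separated. We write $\D(X)$ for $\Dqc(X)$ and regard it as a stable $\infty$-category \cite[Prop.~1.3]{HR17}. It is left-complete \cite[Thm.~B.1]{HNR19}. Pullbacks, pushforwards and tensor products of complexes are derived. For $Z$ closed and constructible, $\D_Z(X)$ consists of the complexes supported on $Z$, and $\Gamma_Z$ is local cohomology. Concentrated stacks and morphisms are as in \cite[\S2]{HR17}. A $\Q$-stack with affine stabilizers is concentrated \cite[Thm.~C]{HR15}.

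By \cite{Ryd23}, every $X$ is a limit, along affine morphisms, of stacks $X_\lambda$ of finite type over $\Z$. We write $\pi\colon X\to X_\lambda$ for the projection. Perfect complexes, maps between them, and finitely presented morphisms to $X$ all descend to some $X_\lambda$.

\section{Small objects}\label{S:small}
Call $E\in\D(X)$ \emph{small} if $\RG(X,E\otimes-)$ preserves coproducts. Small objects form a thick tensor ideal. By the projection formula \cite[Thm.~2.6, Cor.~4.12]{HR17}, they are preserved by pullback and pushforward along concentrated morphisms. A perfect complex $P$ is a retract of $P\otimes P^\vee\otimes P$. Hence $P$ is small if and only if $P$ is compact, if and only if $P^\vee$ is compact. A compact object with support $|X|$ is called \emph{full}.

Let $\langle P\rangle$ be the smallest full subcategory that contains $P$ and is closed under colimits and extensions. If $M$ is small, then
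\begin{equation}\label{E:aisle}
\RG(X,P\otimes M)\in\D^{\leq0}\ \Longrightarrow\ \RG(X,N\otimes M)\in\D^{\leq0}\text{ for all }N\in\langle P\rangle.
\end{equation}

\begin{lemma}\label{L:fibers}
In each of the following cases, $M\in\D^{\leq c}(X)$ for some $c$ independent of $M$.
\begin{enumerate}
\item $X$ is of finite type over $\Z$ or $\Q$, and $x^*M\in\D^{\leq0}$ for all geometric points $x$.
\item $K$ is a fixed perfect complex with support $Z$, $M\in\D_Z(X)$, and $K\otimes M\in\D^{\leq0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $X=\spec R$. In (1), filtering by codimension shows that $R$ is a finite extension of sums of the complexes $\Gamma_{\mathfrak p}R_{\mathfrak p}$. These lie in $\langle\kappa(\mathfrak p)[-\dim R]\rangle$. In (2), the Koszul complex $K'$ on $r$ equations of $Z$ lies in the thick closure of $K$ \cite{Tho97}, and $\Gamma_ZR\in\langle K'[-r]\rangle$.
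\end{proof}

\begin{lemma}\label{L:strata}
A perfect complex $P$ is compact if its restrictions to a finitely presented closed substack $Z$ and to the complement $j\colon U\to X$ are compact.
\end{lemma}
\begin{proof}
By \cite[Lem.~4.5]{HR17}, compactness means that $\Ext^i(P,M)$ vanishes for large $i$, uniformly in the quasi-coherent sheaf $M$. The complexes $\Gamma_ZM$ and $j_*j^*M$ are uniformly bounded. The cohomology sheaves of $\Gamma_ZM$ are unions of iterated extensions of $\Orb_Z$-modules, and $\Ext^i(P,-)$ commutes with such unions.
\end{proof}

\begin{lemma}\label{L:approx}
Write $X=\varprojlim X_\lambda$.
\begin{enumerate}
\item For each geometric point $x$, we have $G_x=G_{\pi(x)}$ for large $\lambda$. If $X$ has finitely presented inertia, one $\lambda$ works for all $x$.
\item The points of $X_\lambda$ whose geometric stabilizer contains $\Ga$ form a constructible set. A constructible subset of $X$ without such points is the preimage of a constructible subset of some $X_\lambda$ without such points.
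\end{enumerate}
\end{lemma}
\begin{proof}
The inertia of $X$ is the decreasing intersection of the pullbacks of the inertia stacks of the $X_\lambda$. This gives (1). An algebraic group $G$ over an algebraically closed field contains no $\Ga$ exactly when $G/T$ is proper for some torus $T\subseteq G$. Both alternatives spread out from generic points, which proves constructibility. The last claim follows from (1) and the compactness of the constructible topology.
\end{proof}

\begin{lemma}\label{L:groups}
\begin{enumerate}
\item A stack with a full object satisfies \textup{(ii)}.
\item If $G$ has finitely many irreducible representations, then a torus mapping to $G$ acts trivially on every representation of $G$.
\item Let $z$ be a point with smooth stabilizer of a noetherian stack $X$, and let $\mathcal{G}_z$ be its residual gerbe. There is a smooth morphism $W\to X$ from a scheme such that $W\times_X\mathcal{G}_z$ is the spectrum of a finite separable extension of $\kappa(z)$.
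\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pull back to $B\Ga$, which has no non-zero compact object in positive characteristic \cite[Prop.~3.1]{HNR19}. For (2), the weights that occur form a finite set closed under addition. For (3), take a smooth presentation and a closed point, with separable residue field, of its fiber over $\mathcal{G}_z$. Cut the presentation by lifts of regular parameters of the fiber at this point, and shrink.
\end{proof}

We call $W$ in (3) a \emph{slice} at $z$.

\section{Compact objects along a gerbe}\label{S:charts}
A closed substack need not be cut out by a section of a vector bundle, so we need a replacement for Koszul complexes.

\begin{proposition}\label{P:chart}
Let $z$ be a point of a stack $X$. Assume either that $X$ is of finite type over $\Z$ and $z$ has positive characteristic and no $\Ga$ in its stabilizer, or that $X$ is of finite type over $\Q$. Then there exist
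\begin{enumerate}
\item an open neighborhood $V$ of $z$ in which the closure $Z$ of $z$ is a gerbe over an affine scheme $S_0$, and a finite surjection $S\to S_0$ with $S$ integral;
\item a morphism $f\colon Y=[\spec A/H]\to V$ with image $Z$, where $\spec A$ is a nilpotent thickening of $S$ and $H=U\rtimes T$ with $T$ a split torus; and
\item a bounded coherent complex $K\in\D^{\leq0}(Y)$ such that $\mathcal{H}^0(K)$ has full support,
\end{enumerate}
such that $P_\chi=f_*(K\otimes\chi)$ is compact for every character $\chi$ of $T$. In the first case $U$ is trivial. In the second, $A$ is finite over $S$ and $U$ is a split unipotent $S$-group. The torus $T$ maps to the stabilizer $G$ of $z$ with finite kernel.

If $G$ has finitely many irreducible representations, we can take $H=U\times T$ with $T$ acting trivially on $A$ and on $K$.
\end{proposition}
\begin{proof}
Shrink $V$ so that the reduced stack $Z$ is a gerbe over an affine scheme $S_0$. Let $k$ be an algebraic closure of $\kappa(z)$, and regard $G$ as a $k$-group. Any $Y$ as in the statement is concentrated, so $f$ is concentrated and $P_\chi$ is small. We will arrange that $f_*$ preserves bounded coherent complexes and that $K$ has finite Tor-dimension over $V$. By the projection formula, $P_\chi$ then has finite Tor-dimension, so it is perfect and hence compact.

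\emph{Positive characteristic.} Choose a torus $T\subseteq G$ with $G/T$ proper. After a finite extension of $\kappa(z)$ and spreading out, we obtain a representable, proper, surjective and syntomic morphism $Y_0=S\times BT\to Z$. Let $I$ be the ideal of $Z$ and let $Z_n=V(I^{n+1})$. Quasi-coherent sheaves on $Y_0$ have no higher cohomology, and the cotangent complex of $Y_0\to Z$ is perfect in degrees $[-1,0]$. By \cite[Thm.~1.4]{Ols06}, there are compatible flat deformations $Y_n\to Z_n$. They are proper. The $T$-torsor $S\to Y_0$ deforms too, so $Y_n=[\spec A_n/T]$. By the same vanishing, there are a finite sum of characters $E$ and compatible surjections $E\to I\Orb_{Y_n}$. For large $m$, put $Y=Y_{m-1}$ and let $K$ be the complex with Koszul differential and terms
\[
K^{-i}=\textstyle\bigwedge^iE\otimes\Orb_Y/I^{m-i}\Orb_Y.
\]

Choose a smooth cover $\spec R\to V$ and compatible \'etale covers $\spec C_n\to Y_n\times_V\spec R$ that trivialize $E$. The ring $C=\varprojlim C_n$ is noetherian and flat over $R$ \cite[Tag 0912]{Stacks}. On this chart, $K$ is the quotient of the Koszul complex over $C$ by the subcomplex with terms $\bigwedge^iE\otimes I^{m-i}C$. This subcomplex is the degree $m$ part of a Koszul complex over the Rees algebra. The homology of the latter is finitely generated and killed by the irrelevant ideal, so it vanishes in large degrees (an argument of Serre). Thus, for large $m$, $K$ is quasi-isomorphic to a bounded complex of flat $R$-modules.

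If $G$ has finitely many irreducible representations, we may shrink $V$ so that $T$ acts trivially on the pullback of $I/I^2$. It then acts trivially on each $A_n$, and we take $E$ trivial.

\emph{Characteristic zero.} Let $G'\subseteq G$ be a Borel subgroup of the largest connected affine subgroup, so that $G/G'$ is proper. Take a slice of $V_k$ at its closed point $BG$, with complete local ring $(\hat A,\fm)$ and flat morphism $\xi\colon\spec\hat A\to V_k$. Write $\hat A$ minimally as a quotient of $R=k[[t_1,\dots,t_r]]$, with maximal ideal $\mathfrak n$. Put $A_n=\hat A/\fm^{n+1}$ and $R_n=R/\mathfrak n^{n+1}$.

Let $H_n$ be the $k$-group of pairs $(\sigma,\alpha)$, where $\sigma$ is an automorphism of the augmented algebra $R_n$ that descends to $A_n$, and $\alpha$ is an isomorphism $\sigma^*\xi|_{A_n}\cong\xi|_{A_n}$ whose value at the closed point lies in $G'$. By Weil restriction, $H_n$ is an algebraic group. The kernel of $H_n\to G'\times\Aut(R_n)$ is filtered by subgroups of the vector groups $\Lie G\otimes\fm^i/\fm^{i+1}$, so $H_n$ is affine.

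The group $H_\infty=\varprojlim H_n$ surjects onto $G'$. Indeed, given $g\in G'(k)$, smoothness of the slice gives an endomorphism $\sigma$ of $\hat A$ and a formal isomorphism $\sigma^*\xi\cong\xi$ extending $g$. Since $\fm$ is the pullback of the ideal of $BG$, we have $\sigma(\fm)\hat A=\fm$. So $\sigma$ is an automorphism, as is any lift of it to $R$.

The completed bar complex $C$, with $C^{-i}=\hat A\,\hat\otimes_k\,\mathfrak n^{\hat\otimes i}$, is $H_\infty$-equivariant. It is continuously homotopy equivalent to the Koszul complex of $t_1,\dots,t_r$ over $\hat A$. Its continuous $k$-dual $C^*$ lives in degrees $\geq0$ and has finite-dimensional total cohomology. The terms of $C^*$ are unions of finite-dimensional equivariant $\hat A$-submodules. By descending induction from degree $r$, choose such submodules $L^i\subseteq(C^*)^i$ whose cycles surject onto $H^i(C^*)$ and which satisfy $dL^i=L^{i+1}\cap\operatorname{im}d$. Then $L\to C^*$ is a quasi-isomorphism.

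Put $K=L^*$. This is a bounded complex of finite-dimensional equivariant modules, it is perfect over $\hat A$, and $H^0(K)=k$. For large $n$, it is a quotient of the bar complex of $A_n$ over $R_n$, and is equivariant for the image $H_n'$ of $H_\infty$ in $H_n$. A Borel subgroup of $H'_n$ surjects onto $G'$. Let $U$ be its unipotent radical, and let $T$ be a subtorus that maps isogenously onto a maximal torus of $G'$. With $H=U\rtimes T$ we obtain $[\spec A_n/H]\to V_k$, and $K$ has finite Tor-dimension over $V_k$ because $\xi$ is flat.

Spread these data out to $Y\to V\times S$, with $S\to S_0$ finite \'etale. Finite Tor-dimension over $V\times S$ is an open condition on $Y$, so we may assume that it holds everywhere. The reduction of $Y$ maps to $V\times S$ through
\[
B_SH\longrightarrow B_SG'\longrightarrow B_SG=Z\times_{S_0}S.
\]
The second morphism is proper. After shrinking, the first is a gerbe for an iterated extension of copies of $\Ga$ and a finite \'etale group. In characteristic zero, pushforward along it preserves bounded coherent complexes. Finally, $B_SG$ is closed in $V\times S$ and finite over $V$. This proves that $P_\chi$ is compact. It also shows that the pushforward $\mathcal{P}$ of $K$ to $V\times S$ is perfect.

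If $G$ has finitely many irreducible representations, then $T$ acts trivially on $\fm/\fm^2$ and on $\Lie G$. Hence it acts trivially on $R_n$, $A_n$, $K$ and $\Lie H$, and $H=U\times T$.
\end{proof}

\begin{corollary}\label{C:chart}
The compact objects $P_\chi^\vee$ generate $\D_Z(V)$.
\end{corollary}
\begin{proof}
Let $M\in\D_Z(V)$ be right orthogonal to them and put $N=K\otimes f^*M$. Then $\RG(Y,N\otimes\chi)=0$ for all $\chi$. The regular representation of $H$ is built from characters by colimits and extensions, so $\RG(\spec A,N)=0$ and $N=0$. Hence all fibers of $M$ vanish, and $M=0$ by Lemma~\ref{L:fibers}.
\end{proof}

\section{Extending compact objects}\label{S:extend}
In this section, $j\colon V\to X$ is a quasi-compact open immersion or the morphism $X_\Q\to X$, and $Z\subseteq|X|$ is closed and constructible. Unlike Thomason's localization theorem, the next lemma does not assume that $\D(X)$ is compactly generated.

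\begin{lemma}\label{L:extend}
Assume that $\D_Z(X)\cap\ker j^*$ is generated by compact objects of $\D(X)$. Let $P\in\D_Z(V)$ be perfect, and assume that $P^\vee$ is a retract of $j^*E$ with $E$ pseudo-coherent. Suppose that an integer $e$, invertible on $V$, kills the cokernel of
\[
\colim H^0(X,E\otimes M_\alpha)\longrightarrow H^0(X,E\otimes\colim M_\alpha)
\]
for every filtered system $(M_\alpha)$; for example, $E$ is small and $e=1$. Then $P\oplus P[1]$ extends to a compact object of $\D(X)$ supported on $Z$.
\end{lemma}
\begin{proof}
The complex $E^\vee=\SRHom(E,\Orb_X)$ is quasi-coherent and commutes with flat base change, so $P$ is a retract of $j^*\Gamma_ZE^\vee$. Let $L$ be the fiber product of $\Gamma_ZE^\vee$ and $j_*P$ over $j_*j^*\Gamma_ZE^\vee$. Then $L\in\D_Z(X)$ and $j^*L=P$, and there is a pairing $L\otimes E\to\Orb_X$. The coevaluation of $P$ gives a class $c_V\in H^0(X,E\otimes j_*P)$ whose contraction with this pairing is the identity of $P$.

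The cone of $L\to j_*P$ is a filtered colimit of compact objects of $\D_Z(X)\cap\ker j^*$. Thus $j_*P=\colim L_\alpha$, where each $\iota\colon L\to L_\alpha$ has such an object as its cone. Since $e$ acts invertibly on $H^0(X,E\otimes j_*P)$, the class $e^{-1}c_V$ lifts to some $c\in H^0(X,E\otimes L_\alpha)$. Contracting $ec$ with the pairing gives $\varphi\colon L\to L_\alpha$ with $j^*\varphi=j^*\iota$. The cone $C$ of $\iota-\varphi$ is therefore an extension of $P\oplus P[1]$.

Given a family $(M_i)$, let $\delta^n(F)$ be the cokernel of the injection $\bigoplus_i\Hom(F,M_i[n])\to\Hom(F,\bigoplus_iM_i[n])$. This is a cohomological functor of $F$. The map $\delta^n(\iota)$ is bijective, since $\iota$ has compact cone. Composition with $\varphi$ factors as
\[
\Hom(L_\alpha,M)\xrightarrow{\ ec\ }H^0(X,E\otimes M)\longrightarrow\Hom(L,M),
\]
naturally in $M$. So $\delta^n(\varphi)=0$ by the assumption on $e$. Hence $\delta^n(C)=0$ for all $n$, and $C$ is compact.
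\end{proof}

\begin{lemma}\label{L:retract}
Let $f\colon Y\to X$ be proper, representable and finitely presented, with image $Z$. Assume that $Y$ has a full object $Q$. Then every compact $P\in\D_Z(V)$ is a retract of $j^*E$ for some small pseudo-coherent $E$.
\end{lemma}
\begin{proof}
Descend $f$ to a proper $f_\lambda\colon Y_\lambda\to X_\lambda$, and $Q$ to a perfect complex $Q_\lambda$ with full support. Put $F=\pi^*f_{\lambda*}\SEnd(Q_\lambda)$. This complex is pseudo-coherent, and
\[
\RG(X,F\otimes M)=\RG(Y_\lambda,\SEnd(Q_\lambda)\otimes f_\lambda^*\pi_*M).
\]
The cohomology sheaves of $f_\lambda^*\pi_*M$ are pushforwards of sheaves on $Y$. On such sheaves $\RG(Y_\lambda,\SEnd(Q_\lambda)\otimes-)$ has bounded amplitude, because $Q$ is compact. By left-completeness, each cohomology group on the right depends only on a fixed bounded truncation of $f_\lambda^*\pi_*M$. Hence $F$ is small.

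Let $J$ be the fiber of the unit $\Orb_X\to F$. We claim that $P\otimes j^*J^{\otimes m}\to P$ is locally zero for large $m$. Let $\spec R\to X_\lambda$ be smooth, let $F_R$ be the restriction of $f_{\lambda*}\SEnd(Q_\lambda)$, and let $\mathcal T\subseteq\D(R)$ be the thick tensor ideal that it generates. The fiber $J_R\to R$ of the unit vanishes after tensoring with the ring $F_R$. So on each object of $\mathcal T$, some tensor power of it vanishes.

By Chow's lemma, a reduced projective $R$-scheme $Y'$ surjects onto $Y_\lambda\times_{X_\lambda}\spec R$. Each $\RG(Y',\SEnd(Q_\lambda)\otimes N)$ is an $F_R$-module and so lies in $\mathcal T$. The thick tensor ideal generated by $\SEnd(Q_\lambda)$ contains $\Orb_{Y'}$ \cite{Tho97}, so all pushforwards from $Y'$ lie in $\mathcal T$. Let $\spec R/I$ be the image of $Y'$. Proper surjections of noetherian schemes are descendable \cite[Prop.~11.25]{BS17}, so $\mathcal T$ contains all $R/I$-modules, and hence a Koszul complex on generators of $I$. Locally $P$ lies in the thick closure of the pullback of this Koszul complex. The claim follows.

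Consequently $\colim_m\SRHom(j^*J^{\otimes m},P)=0$. As $P$ is compact, the map $P\otimes j^*J^{\otimes m}\to P$ is zero for some $m$. So $P$ is a retract of $P\otimes j^*F_m$, where $F_m$ is the cone of $J^{\otimes m}\to\Orb_X$. This cone is pseudo-coherent, and it is small because it lies in the thick tensor ideal of $F$.

It remains to extend $P$ to a pseudo-coherent complex $E_0$ and to take $E=E_0\otimes F_m$. By approximation we may assume that $X$ is noetherian and $V$ is open, with complement defined by an ideal $I$. Coherent sheaves extend. For bounded coherent $M$ and $N$, a map $j^*M\to j^*N$ extends to $I^n\otimes M\to N$ for some $n$. Taking cones and truncating, we conclude by induction on the amplitude.
\end{proof}

\begin{theorem}\label{T:proper}
In the situation of Lemma~\ref{L:retract}, $\D_Z(X)$ is generated by compact objects of $\D(X)$.
\end{theorem}
\begin{proof}
Let $Z'\subseteq Z$ be closed and constructible. Suppose that $\D_{Z'}(X)\cap\ker j^*$ and $\D_{Z'}(V)$ are generated by compact objects. Then so is $\D_{Z'}(X)$. Indeed, for each compact generator $P$ on $V$, the two lemmas extend $P\oplus P[1]$ to $X$, and an object $M$ right orthogonal to the kernel satisfies $M=j_*j^*M$.

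No point of $Z$ of positive characteristic has $\Ga$ in its stabilizer. Otherwise $\Ga$ would fix a point of the proper fiber of $f$, against Lemma~\ref{L:groups}(1).

Suppose that $Z$ lies over a single prime $p$. By Lemma~\ref{L:approx}, it is the preimage of a closed $Z_\lambda\subseteq X_\lambda\otimes\F_p$ with no $\Ga$ in its stabilizers. We argue by noetherian induction on the closed subsets of $Z_\lambda$. Corollary~\ref{C:chart} provides generators over a non-empty open part of each, and they pull back to generators along the affine morphism $\pi$. The first paragraph then gives the inductive step. If $X$ is a $\Q$-stack, the same induction works on $X_\lambda\otimes\Q$.

In general take $V=X_\Q$. Each object of $\ker j^*$ is a sum of objects supported over single primes, so the first paragraph applies again.
\end{proof}

A \emph{Nisnevich cover} is a representable \'etale morphism of finite presentation that has a section over each reduced stratum of some finite filtration by quasi-compact opens. It need not be separated. By a \emph{cover} we mean a finite composition of Nisnevich covers and of representable proper surjections of finite presentation.

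\begin{corollary}\label{C:full}
\begin{enumerate}
\item $\D(X)$ is compactly generated if and only if $X$ has a full object. Then each $\D_Z(X)$ is generated by compact objects, and some compact object has support $Z$.
\item If $X'\to X$ is a cover, then $X$ has a full object if and only if $X'$ does.
\item If $X$ has a full object and affine stabilizers, then $X[1/\nu]$ is concentrated for some integer $\nu\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply the theorem to closed immersions and use \cite[Lem.~4.10]{HR17}. In (2), full objects pull back, and descent along proper surjections is the theorem. A Nisnevich cover restricts to an \'etale neighborhood of each stratum, so that case follows from (1) and \cite[Ex.~5.6, Prop.~6.8]{HR17}. For (3), run the proof of Lemma~\ref{L:retract} with $f$ the identity and $P=\Orb_{X_\Q}$. The map of perfect complexes $J^{\otimes m}\to\Orb_X$ vanishes on $X_\Q$, hence on some $X[1/\nu]$. There $\Orb$ is a retract of the small object $F_m$.
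\end{proof}

\section{One generator on each stratum}\label{S:detect}
\begin{definition}
Let $Z$ be closed and constructible in a quasi-compact open $V\subseteq X$. We say that $Z$ is \emph{detected} if there are a compact $P\in\D_Z(V)$ and an integer $d$ such that, for $M\in\D_Z(V)$,
\[
\RG(V,P\otimes M)\in\D^{\leq0}\ \Longrightarrow\ M\in\D^{\leq d}(V).
\]
\end{definition}

This does not depend on $V$. A constructible neighborhood of a point of characteristic zero may meet infinitely many characteristics, where Proposition~\ref{P:chart} gives no control. The next lemma handles these primes uniformly.

Recall that for an algebraic group $G$, the kernel $G_\ant$ of the affinization $G\to\bar G$ is smooth, connected and central in $G^0$, and has only constant functions \cite{Bri09}. It acts trivially on every representation.

\begin{lemma}\label{L:frobenius}
Let $G$ be a smooth connected group of dimension $g$ over an algebraically closed field $k$ of characteristic $p$. Assume that $\bar G=\bar U\times\bar T$ is the product of a unipotent group and a torus, and that it acts freely on an affine $k$-scheme $\spec C$ of finite type. Let $Z'$ be a noetherian nilpotent thickening of $Z_0=[\spec C/G]$. If $N\in\D(Z')$ is small and $\RG(Z',N)\in\D^{\leq0}$, then $N\in\D^{\leq g}(Z')$.
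\end{lemma}
\begin{proof}
We first show that $Z'$ is a gerbe. Every $k$-point has stabilizer $G_\ant$. Let $A$ be the quotient of the local ring of a slice at such a point by a power of its maximal ideal. Through the first projection, $R=\spec A\times_{Z'}\spec A$ is flat over $A$ with closed fiber $G_\ant$. So the length of $\Gamma(R,\Orb)$ is at most that of $A$. Restriction to the diagonal is a surjection $\Gamma(R,\Orb)\to A$, hence a bijection. Thus the two projections agree, and $R$ is the automorphism group of $\spec A\to Z'$. It follows that the inertia of $Z'$ is flat. So $Z'$ is a gerbe over an algebraic space $\Sigma'$ \cite[Tag 06QJ]{Stacks}, which is a thickening of $\Sigma_0=\spec C/\bar G$.

The affine scheme $\spec C/\bar T$ is the top of a tower of $\Ga$-torsors over $\Sigma_0$. Let $\Sigma''$ be the derived algebraic space $\Sigma'\otimes^{\mathsf L}_\Z\F_p$. Frobenius kills its higher homotopy sheaves \cite[Prop.~11.6]{BS17}, and a power of Frobenius kills the ideal of $\Sigma_0$. Hence $H^1(\Sigma'',\Orb)\to H^1(\Sigma_0,\Orb)$ becomes bijective in the colimit along Frobenius. After we pull the tower back by a power of Frobenius, its first torsor therefore extends to $\Sigma''$, and its top is still affine. Repeating this at each stage gives a tower of $\Ga$-torsors $\tilde\Sigma\to\Sigma''$ whose restriction $\tilde\Sigma_0$ to $\Sigma_0$ is affine. Then $\tilde\Sigma$ is affine too.

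The structure sheaf of $\Sigma''$ is the cone of $p$ on $\Orb_{\Sigma'}$. Filtering functions on each torsor by degree, we see that the pushforward of $\Orb_{\tilde\Sigma}$ lies in $\langle\Orb_{\Sigma'}\rangle$. So does the pushforward of every quasi-coherent sheaf on $\tilde\Sigma_0$. Every quasi-coherent sheaf on the $G_\ant$-gerbe $\tilde Z_0=Z_0\times_{\Sigma_0}\tilde\Sigma_0$ comes from $\tilde\Sigma_0$. By flat base change, its pushforward lies in $\langle\Orb_{Z'}\rangle$.

Choose an affine \'etale cover $W\to\tilde\Sigma_0$ that lifts to $w\colon W\to\tilde Z_0$. Then $w_*\Orb_W\in\D^{[0,g]}$, so \eqref{E:aisle} gives $\RG(W,N|_W)\in\D^{\leq g}$. Since $W\to Z_0$ is smooth and surjective, $N|_{Z_0}\in\D^{\leq g}$. Filtering $\Orb_{Z'}$ by powers of the ideal of $Z_0$ finishes the proof.
\end{proof}

\begin{proposition}\label{P:detect}
Let $X$ have a full object $Q$, and let $x$ be a point whose stabilizer has finitely many irreducible representations. Assume one of the following:
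\begin{enumerate}
\item[(a)] $X$ satisfies condition \textup{(3)} of Theorem~\ref{T:A};
\item[(b)] $X$ has finitely presented inertia and satisfies \textup{(i)}; or
\item[(c)] $G_x$ contains no $\Gm$.
\end{enumerate}
Then $x$ lies in a detected subset.
\end{proposition}
\begin{proof}
Choose $\lambda$ so that $z=\pi(x)$ has the same stabilizer as $x$. In case (a), assume that the object in condition (3) is the pullback of a perfect complex $F$ on $X_\lambda$. In case (b), assume that $\pi$ preserves all stabilizers.

We will find an open $V\ni z$, a perfect complex $P$ supported on the closure $Z$ of $z$ in $V$, and an integer $d$, such that for every small $M\in\D(\pi^{-1}V)$, with $\bar M=\pi_*M$,
\begin{equation}\label{E:goal}
\RG(V,P\otimes\bar M)\in\D^{\leq0}\ \Longrightarrow\ v^*\bar M\in\D^{\leq d}\text{ for all geometric points $v$ of $Z$}.
\end{equation}
Applying this to objects of the form $Q\otimes M$ and using Lemma~\ref{L:fibers}, we see that $\pi^*P\otimes Q$ then detects $\pi^{-1}Z$. Property \eqref{E:goal} survives shrinking $V$, as one sees by pushing $M$ forward.

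\emph{Step 1: connected stabilizer.} If $z$ has characteristic zero, we may assume that its stabilizer is connected. Indeed, let $W\to X_\lambda$ be a slice at $z$. The relative space of connected components $h\colon\pi_0(W/X_\lambda)\to X_\lambda$ is representable and \'etale \cite[Thm.~2.5.2]{Rom11}, and its point over $z$ has stabilizer $G_z^0$. The hypotheses pass to the pullback of $X$, because an irreducible representation of an open subgroup occurs in the restriction of an irreducible representation. Suppose that $P'$ satisfies \eqref{E:goal} upstairs. After shrinking, its stratum is finite and surjective over $Z$. Then $h_*P'$ is perfect and satisfies \eqref{E:goal} by the projection formula.

\emph{Step 2: the torus.} Apply Proposition~\ref{P:chart} to $X_\lambda$ or to $X_\lambda\otimes\Q$, according to the characteristic of $z$. This is allowed by Lemma~\ref{L:groups}(1). Take $H=U\times T$ with $T$ acting trivially on $A$ and $K$, and put $P=f_*K$.

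In characteristic zero, $P$ is the pushforward of the perfect complex $\mathcal P$ on $V\times S$. The complex $\mathcal P$ is non-zero over the generic point of $S$, since the lowest cohomology of $K$ there has non-zero $H$-invariants. We spread out $V$, $Z$, $S$, $T\to G'\subseteq G$ and $\mathcal P$ over some $\Z[1/\nu]$. We do this so that $S$ is smooth over $\Z$, $G$ is smooth over $S$ with connected fibers, and $\mathcal P$ is perfect with support $B_SG$. We again let $P$ be the pushforward of $\mathcal{P}$.

For a geometric point $s\colon\spec k\to S$, let $v_s$ be its image in $Z$ and $G_s$ the stabilizer of $v_s$. Let $\spec C_s$ be the fiber of $\pi$ over $v_s$, with its action of $G_s$. After shrinking, the following holds for all $s$:
\begin{itemize}
\item[$(*)$] the stabilizer $T_y\subseteq T$ of any geometric point $y$ of $\spec C_s$ acts trivially on all representations of $G_s$.
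\end{itemize}
In case (c), $T$ is trivial. In case (b), $G_s=G_y$ and Lemma~\ref{L:groups}(2) applies. In case (a), that lemma shows that $F|_{S\times BT}$ has weight zero generically, hence everywhere after shrinking. Then $T_y$ acts trivially on all irreducible representations of $G_y$. Being diagonalizable, it acts trivially on all representations of $G_y$, and so on those of $G_s$.

From now on assume that $\RG(V,P\otimes\bar M)\in\D^{\leq 0}$.

\emph{Step 3: points $s$ of the same characteristic as $z$.} As $\bar M$ is small, our assumption persists after tensoring with $\Q$. So in either case $N=K\otimes f^*\bar M$ satisfies $\RG(Y,N)\in\D^{\leq0}$. The regular representation of $U$ lies in $\langle\Orb_Y\rangle$, so $\RG(\spec A\times BT,N)\in\D^{\leq0}$. Tensor this over $A$ with $k$. The fiber of $K$ at $s$ has weight zero and non-zero $H^0$. Hence the weight zero part of $v_s^*\bar M$ lies in $\D^{\leq0}$.

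Each $H^i(v_s^*\bar M)$ is a $G_s$-equivariant module over $C=C_s$. Suppose that it has a non-zero part of $T$-weight $m$. We claim that $1\in C_mC_{-m}$. If not, choose a maximal proper homogeneous ideal containing $C_mC_{-m}$. In the quotient, all non-zero homogeneous elements are units, and their degrees form a subgroup that does not contain $m$. At a point $y$ of the quotient, $m$ is then non-trivial on $T_y$, contradicting $(*)$. By the claim, the weight zero part of $H^i(v_s^*\bar M)$ is non-zero. Thus $v_s^*\bar M\in\D^{\leq0}$.

\emph{Step 4: $z$ of characteristic zero and $s$ of characteristic $p$.} The torus $T$ acts trivially on $\Lie G_z$, so its image is central in $G_z$. The largest connected affine subgroup of $G_z$ is therefore nilpotent and equal to $G'$. We may thus assume that $G'=U'\times T'$ over $S$, with $U'$ unipotent and $T'$ the image of $T$, and that $G/G'$ is an abelian scheme.

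The stack $X\times_{X_\lambda}B_SU'$ has a full object and affine stabilizers. By Corollary~\ref{C:full}(3), we may enlarge $\nu$ so that it is concentrated. Its stabilizers in characteristic $p$ are then linearly reductive \cite[Thm.~B]{HR15} and unipotent, hence trivial. So the stabilizers of $G'_s$ on $\spec C_s$ lie in $T'$, and by $(*)$ they map trivially to $\bar G_s$. Since $G'_s$ surjects onto $\bar G_s$, the latter is the product of a unipotent group and a torus, and acts freely on $\spec C_s$. It therefore acts freely on the fiber $\spec C$ of $X_\mu\to X_\lambda$ over $v_s$, for some $\mu$ depending on $s$.

Choose a regular local ring $R$, flat over $S$, with closed point $s$ and residue field $k$. Then $\mathcal P_s=\mathcal P_R\otimes_Rk$ is perfect on $V_R=V\times\spec R$, with support $BG_s$. Since $\bar M$ is small,
\[
\RG(V_R,\mathcal P_s\otimes\bar M)=\RG(V\times S,\mathcal P\otimes\bar M)\otimes_{\Gamma(S,\Orb)}k\in\D^{\leq0}.
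\]
The pullback of $\mathcal P_s$ to the noetherian stack $X_\mu\times_{X_\lambda}V_R$ is bounded, coherent and supported on $Z_0=[\spec C/G_s]$. So it is the pushforward of a complex $K'$ on an infinitesimal neighborhood $Z'$ of $Z_0$. (By Artin--Rees, $\Ext$ groups between coherent sheaves supported on $Z_0$ are the colimits of those computed on these neighborhoods.)

Let $N$ be the tensor product of $K'$ with the pullback to $Z'$ of the pushforward of $M$ to $X_\mu$. It is small. Since $R$ is flat over $\Z$, its pushforward to $V_R$ is $\mathcal P_s\otimes\bar M$. Lemma~\ref{L:frobenius} now gives $\mathcal P_s\otimes\bar M\in\D^{\leq g}$, where $g=\dim G_z$. If $\mathcal P$ has Tor-amplitude in $[a,b]$, taking the fiber at $v_s$ gives $v_s^*\bar M\in\D^{\leq g-a}$. This bound is independent of $s$ and $\mu$, so \eqref{E:goal} holds.
\end{proof}

\section{Covers with affine stabilizers}\label{S:covers}
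In this section $X$ is of finite type over $\Z$. Conditions (ii) and (iii) pass from a stack to any stack that is representable over it.

\begin{lemma}\label{L:connected}
There are a Nisnevich cover $X'\to X$ and a smooth surjection $W\to X'$ with geometrically connected fibers, where $W$ is affine.
\end{lemma}
\begin{proof}
Let $x\in|X|$. Take a smooth presentation $W_1\to X$, and suppose that its geometric fiber over $x$ has $n$ components. Let $W_2$ be the quotient of $(W_1/X)^n\times\mathrm{Conf}_n(\mathbb A^1)$ by the free action of the symmetric group. It is an algebraic space, smooth over $X$. The tuples that meet each component once form an open subspace of $W_2\times_X\mathcal G_x$ with geometrically connected fibers over $\mathcal G_x$.

Choose an affine \'etale neighborhood $W\to W_2$ of the generic point of this subspace, with trivial residue field extension \cite[Tag 0BBP]{Stacks}. Then $W\times_X\mathcal G_x$ also has a non-empty open subspace with geometrically connected fibers. So the \'etale morphism $\pi_0(W/X)\to X$ has a section over $\mathcal G_x$, hence over a dense open of the closure of $x$. The morphism $W\to\pi_0(W/X)$ has geometrically connected fibers \cite[Thm.~2.5.2]{Rom11}. Noetherian induction finishes the proof.
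\end{proof}

\begin{proposition}\label{P:abelian}
$X$ has a cover by a finite disjoint union of integral stacks with affine generic stabilizers.
\end{proposition}
\begin{proof}
We may assume that $X$ is integral. After a finite extension $\kappa$ of its generic residue field, the generic gerbe has a finite cover by $BG$, with $G$ smooth and connected. By Chevalley's theorem, and since every abelian variety maps to a Jacobian with finite kernel, we may assume that $G$ maps with affine kernel to the Jacobian of a pointed smooth curve over $\kappa$. After a further extension, this curve has a pointed semistable model over an integral scheme $S$, proper over $\Z$, with function field $\kappa$ \cite{dJ96}. Its $\mathrm{Pic}^0$ is a semi-abelian scheme $\mathcal J$ \cite[9.4/1]{BLR90}. It acts on Esteves's compactified Jacobian $\bar{\mathcal J}$, a proper algebraic space over $S$ with the same generic fiber \cite[Thm.~A]{Est01}.

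Replace $X$ by the normalization of $X\times S$ in $BG$, and then by a component of the cover of Lemma~\ref{L:connected}. Now $X$ is normal, integral and dominant over $S$, and its generic gerbe carries a $\mathcal J$-torsor $\tau$ whose total space has affine stabilizers. The pullback of $\tau$ to the function field of $W$ has finite order. Replacing $\tau$ by a multiple keeps these stabilizers affine, so we may assume that this pullback is trivial. Put $R=W\times_XW$, viewed over $W$ by the first projection. Then $\tau$ is given by a rational cocycle $\varphi\colon R\dashrightarrow\mathcal J$, which is defined and zero at the generic point of the unit section.

We claim that $\varphi$ is a morphism. By \cite[5.7.9]{RG71}, there is a normalized blow-up $W'\to W$ such that the closure $\Gamma$ of the graph of $\varphi$ in $R_{W'}\times_S\mathcal J$ is flat over $W'$. Let $\Lambda$ be a discrete valuation ring of the function field, centered at a given point of $W'$. On the generic fiber of $R_\Lambda$, the map $\varphi$ is a morphism by Weil's theorem. It extends to a morphism from $R_\Lambda$ to the N\'eron model. The fibers of $R_\Lambda$ are connected and $\varphi$ kills the unit, so this morphism lands in the identity component, which is $\mathcal J_\Lambda$ \cite[7.4/3]{BLR90}. By flatness, $\Gamma_\Lambda$ is its graph.

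Thus $\Gamma\to R_{W'}$ is an isomorphism on every fiber over $W'$, hence an isomorphism, and $\varphi$ is a morphism on $R_{W'}$. For a geometric point $w$ of $W$, the fiber $W'_w$ is proper and connected. The map $R_w\times W'_w\to\mathcal J_w$ contracts the copy of $W'_w$ over the unit. As $R_w$ is connected, the rigidity lemma shows that it contracts every copy. Since $R$ is normal, $\varphi$ descends to $R$, as claimed.

The cocycle identity holds by density, so $\tau$ extends to a $\mathcal J$-torsor on $X$. Twisting $\bar{\mathcal J}$ by it gives a proper representable morphism to $X$ with generic fiber $\tau$. The closure of that fiber is the required cover.
\end{proof}

\begin{proposition}\label{P:bundle}
$X$ has a cover carrying a vector bundle on which every stabilizer acts with finite kernel. In particular, this cover has affine stabilizers. If $X$ is an $\F_p$-stack satisfying \textup{(iii)}, the kernels can be taken to have order prime to $p$.
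\end{proposition}
\begin{proof}
By the last two results, we may assume that $X$ is integral with affine generic stabilizer, and that $q\colon W\to X$ is a smooth presentation with $W$ affine and geometrically connected fibers.

\emph{Step 1: vector bundles.} Let $F\subseteq\mathcal H^0(q_*\Orb_W)$ be coherent of rank $r$. After a blow-up, and division by torsion, $F$ is locally free. A local basis $f_1,\dots,f_r$ gives a function $\delta=\det(f_i(w_j))$ on $(W/X)^r$. Its Taylor coefficients along a local section generate an ideal $\mathfrak c\subseteq\Orb_X$. This ideal is independent of choices: the fibers are smooth and geometrically connected, so $\delta$ vanishes after a noetherian base change exactly when $\mathfrak c$ does.

Blow up $\mathfrak c$ and divide $\delta$ by a local generator. Now $\delta$ is non-zero on every fiber, so smooth locally there are sections $w_1,\dots,w_r$ at which it is a unit. The functions
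\[
u_i=\delta(w_1,\dots,w_{i-1},-,w_{i+1},\dots,w_r)/\delta(w_1,\dots,w_r)
\]
satisfy $u_i(w_j)=\delta_{ij}$. A function $h$ that lies generically in $F$ equals $\sum h(w_i)u_i$. So these functions $h$ form a vector bundle, and its formation commutes with dominant base change to integral bases.

Apply this to an exhaustive sequence $F_1\subseteq F_2\subseteq\cdots$. We obtain a tower of blow-ups $X_i$ with vector bundles $E_i$, each a subbundle of the next. Call a point of $X_i$ \emph{bad} if the kernel of its stabilizer on $E_i$ fails the required property. The bad loci are constructible and map to one another.

Suppose that all of them are non-empty. By compactness there are compatible bad points on the integral schemes $W\times_XX_i$. Choose a valuation ring $\Lambda$ of an algebraic closure $\kappa$ of the function field of $W$ that dominates their local rings. Let $k$ be its residue field. The kernels at $\spec k$ decrease with $i$, so they stabilize to a group $N$. We will show that $N$ has the required property, which is a contradiction.

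\emph{Step 2: finiteness.} Put $\Omega=W\times_X\spec\Lambda$. Its generic fiber is quasi-affine, because $\spec\kappa\to X$ is. Let $L$ be the function field of this fiber. By flat base change and Step~1, $\Gamma(\Omega,\Orb)=\bigcup E_i\otimes\Lambda$. So $N$ fixes the restrictions of these functions to $\Omega_k$.

Let $\xi$ be the generic point of $\Omega_k$. Let $O'$ be the local ring of an \'etale neighborhood of $\xi$ with residue field $k(\Omega_k)$. By smoothness, $O'$ is a valuation ring with the same value group as $\Lambda$. Its fraction field $L'$ is finite and separable over $L$. Let $\ell$ be the residue field of $O=O'\cap L$, and put $m=[k(\Omega_k):\ell]<\infty$.

Any neighborhood of $\xi$ is dense in every fiber of $\Omega$, hence universally schematically dense. So a function on $\Omega$ that is divisible by $b\in\Lambda$ in $O'$ is divisible by $b$. Each non-zero function on $\Omega_\kappa$ can therefore be scaled to a function on $\Omega$ that is a unit at $\xi$. By quasi-affineness, $\ell$ is then generated by restrictions of functions on $\Omega$. The group $N$ acts freely on $\Omega_k$, and $\ell\subseteq k(\Omega_k/N)$. Hence $N$ is finite, of order dividing $m$.

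\emph{Step 3: the order.} Let $\bar O$ be a valuation ring of $\bar L$ over $O$. We count the extensions of $\spec\bar L\to\Omega$ to a $\Lambda$-morphism $\spec\bar O\to\Omega$. Such an extension sends the closed point to $\xi$, because $\ell$ has transcendence degree $\dim\Omega_k$. As $\bar O$ is henselian, it lifts uniquely to $\spec O'$. So the extensions correspond to the $L$-embeddings $L'\to\bar L$ that induce the valuation ring $O'$. Their number is the degree of the extension of henselizations, which is a multiple of $m$ by Ostrowski's lemma.

On the other hand, $W$ is separated, so all the extensions have the same composite to $W$. They therefore form a torsor under the group of automorphisms of $\spec\bar O\to X$ that are trivial over $\bar L$. If $X$ is an $\F_p$-stack satisfying (iii), this finite group has order prime to $p$. Then so does $N$.
\end{proof}

\section{Existence of full objects}\label{S:full}
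\begin{proposition}\label{P:steinberg}
A stack $X$ of finite type over $\F_p$ that satisfies \textup{(ii)} and \textup{(iii)} has a full object.
\end{proposition}
\begin{proof}
By Proposition~\ref{P:bundle} and Corollary~\ref{C:full}, we may assume that there is a morphism $X\to B\GL_n$ whose kernels on stabilizers are finite of order prime to $p$. Let $U\subseteq\GL_n$ be the unitriangular group and put $X'=X\times_{B\GL_n}BU$. By (ii), $X'$ has finite stabilizers. It is a torus torsor over a flag bundle over $X$, so $\Orb_X$ is a summand of the pushforward of $\Orb_{X'}$. It therefore suffices to find a non-zero representation of $\GL_n$ that is compact on $X'$.

The Steinberg module $\mathrm{St}_r$ is projective over the $r$th Frobenius kernel $U_r$ and over $U(\F_{p^r})$, and $\mathrm{St}_{s+t}=\mathrm{St}_s\otimes\mathrm{St}_t^{(s)}$ \cite{Jan03}. Let $H\subseteq U$ be a finite subgroup scheme over $\bar\F_p$. For suitable $s$ and $t$, we have $H^0\subseteq U_s$, and the $s$th Frobenius embeds $H/H^0$ in $U(\F_{p^t})$. Hence $\mathrm{St}_r$ is projective over $H$ for $r\geq s+t$. The same then holds for the stabilizer of any $\bar\F_p$-point of $X'$.

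Stratify $X'$ by gerbes with finite flat inertia over affine schemes. On such a gerbe, projectivity over the stabilizer is an open condition. Where it holds, $\Ext^i(\mathrm{St}_r,-)$ vanishes on quasi-coherent sheaves for $i>0$, as one checks after a flat base change that neutralizes the gerbe. By noetherian induction and Lemma~\ref{L:strata}, $\mathrm{St}_r$ is compact on $X'$ for large $r$.
\end{proof}

\begin{theorem}\label{T:full}
Let $X$ satisfy \textup{(iii)}. Assume that the points whose stabilizer contains $\Ga$ lie in a constructible subset all of whose points have characteristic zero. Then $X$ has a full object.
\end{theorem}
\begin{proof}
After pulling back a cover from Proposition~\ref{P:bundle}, we may assume that the $X_\lambda$ have affine stabilizers.

\emph{Step 1: almost all primes.} By Lemma~\ref{L:approx}, some $X_\lambda$ has a stratification with two kinds of strata. A stratum of the first kind has preimage of characteristic zero, and this preimage is concentrated. A stratum of the second kind has a finite flat cover by $S\times BT$, with $S$ affine and $T$ a torus. By the trace, it is concentrated once the degree is inverted. By Lemma~\ref{L:strata}, $X[1/\nu]$ is concentrated for some $\nu$.

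\emph{Step 2: the primes $p\mid\nu$.} For large $\lambda$, $X_\lambda\otimes\F_p$ satisfies (ii) by Lemma~\ref{L:approx}. We claim that it also satisfies (iii). If not, choose for every $\lambda$ a counterexample $(x_\lambda,g_\lambda)$ over a strictly henselian valuation ring $\Lambda_\lambda$. Fix an index $0$ and an affine smooth presentation $W_0\to X_0$. Lift $x_\lambda$ to the affine scheme $W_0\times_{X_0}X_\lambda$, and lift the image of $g_\lambda$ to an affine \'etale cover of the inertia space of $W_0\to X_0$.

Let $\Lambda$ be the ultraproduct of the $\Lambda_\lambda$ along an ultrafilter containing all tails. It is a valuation ring of characteristic $p$. We obtain $x\in X(\Lambda)$ and an automorphism $g$ of its image in $X_0$. The inertia space is finitely presented, so by \L o\'s's theorem $g$ has order $p$ and is generically trivial. Since $X\to X_0$ is affine, $\Aut_X(x)$ is closed in $\Aut_{X_0}(x)$, and so contains $g$. This contradicts (iii).

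By Proposition~\ref{P:steinberg}, $X\otimes\F_p$ has a full object. By Theorem~\ref{T:proper}, $\D_{V(\nu)}(X)$ is generated by compact objects.

\emph{Step 3: gluing.} Stratify $V(\nu)\subseteq X_\lambda$ by pairs $Z\subseteq V$ as in Proposition~\ref{P:chart}. The morphisms $Y_n\to Z_n$ in its proof are now finite and flat, of some degree $e$.

Let $M\in\D^{\leq0}_Z(V)$ be bounded and let $\alpha\in H^i(V,M)$ with $i>0$. We have $M=\colim\SRHom(\Orb_{Z_n},M)$, and the $n$th term is the pushforward of a complex $M_n$ on $Z_n$. For large $n$, the class $\alpha$ comes from a class in $H^i(Z_n,M_n)$ with zero image in $H^0(Z_n,\mathcal H^i(M_n))$. That class vanishes on $Y_n$, which has cohomological dimension zero. The trace gives $e\alpha=0$. By left-completeness, $e^2$ kills $H^i(V,M)$ for all $i>1$ and all $M\in\D_Z^{\leq0}(V)$.

Consider the functor $\Phi(M)=\RG(V,\Gamma_Z\pi_*M)$ on $\D(X)$. It preserves filtered colimits that are uniformly bounded below. So the cone of $\colim\Phi(M_\alpha)\to\Phi(\colim M_\alpha)$ is unchanged if we replace $M_\alpha$ by $\tau^{\leq a}M_\alpha$, for any $a$. Hence $e^4$ kills its cohomology. As $Z$ lies over one prime $p\mid\nu$, the $p$-part of $e^4$ suffices.

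The functor $\RG(X,-)$ is a finite extension of these functors $\Phi$ and of $\RG(X[1/\nu],-)$. So Lemma~\ref{L:extend} applies to $X[1/\nu]\subseteq X$, with $P=\Orb$, $E=\Orb_X$ and a power of $\nu$. It gives a compact object whose support contains $X[1/\nu]$. Adding a compact object with support $V(\nu)$ \cite[Lem.~4.10]{HR17} gives a full object.
\end{proof}

\begin{proposition}\label{P:necessary}
A stack $X$ with a full object $Q$ satisfies \textup{(iii)}.
\end{proposition}
\begin{proof}
Suppose that $x\in X(\Lambda)$ and $g$ violate (iii). We may assume that $\Lambda$ is strictly henselian, with fraction field $\kappa$ and residue field $k$. Put $G=\Aut(x)$. We construct a finite flat group $H$ over $\Lambda$ with $H_\kappa=\Z/p$, and a homomorphism $H\to G$ that is trivial over $\kappa$ and injective over $k$.

If $g_k\neq1$, take $H=\Z/p$. Otherwise, lift the sections $g^i$ to an affine \'etale neighborhood $G'\to G$ of the unit of $G_k$, all through the same closed point. The lifts are generically distinct, because $G'$ is separated. Their schematic union $H$ is local, and finite free of rank $p$. As $H\times H$ is henselian local, the multiplication $H\times H\to G$ lifts to $G'$. By flatness it factors through $H$, and likewise for inversion. So $H$ is a group. Finally, $H_k$ is infinitesimal and unramified over $G_k$, so $H_k\to G_k$ is injective.

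Consider $C=\RG(BH,Q|_{BH})$. In any bounded range of degrees, it is computed by a finite stage of the bar construction. That stage is perfect over $\Lambda$ and commutes with base change. Hence $\dim H^i(C\otimes\kappa)\leq\dim H^i(C\otimes k)$. The right side vanishes for large $i$, since $BH_k\to X$ is representable and $Q$ is compact. But $C\otimes\kappa=x_\kappa^*Q\otimes\RG(\Z/p,\kappa)$ is unbounded.
\end{proof}

\section{Proofs of the main theorems and examples}\label{S:proofs}
\begin{lemma}\label{L:glue}
Assume that $X$ has a full object and that every point lies in a detected subset. Then $|X|$ is detected. In particular, $\D(X)$ has a compact generator satisfying the bound in Theorem~\ref{T:A}.
\end{lemma}
\begin{proof}
Let $P$ detect $Z$. A quasi-compact open of $Z$ is detected by the restriction of $P$. A closed constructible $Z'\subseteq Z$ is detected by $P\otimes K$, where $K$ is perfect with support $Z'$ (Corollary~\ref{C:full} and Lemma~\ref{L:fibers}). By compactness of the constructible topology, there are therefore closed constructible subsets $\emptyset=Z_0\subseteq\dots\subseteq Z_n=|X|$ such that each $Z_i\setminus Z_{i-1}$ is detected by some $P_i$ on $V_i=X\setminus Z_{i-1}$. By Lemmas \ref{L:extend} and \ref{L:retract}, $P_i\oplus P_i[1]$ extends to a compact $\tilde P_i\in\D_{Z_i}(X)$. Put $\tilde P=\bigoplus\tilde P_i$.

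Suppose that $\RG(X,\tilde P\otimes M)\in\D^{\leq0}$. We show by induction that $\Gamma_{Z_i}M$ is bounded above, with a bound independent of $M$. Given such a bound for $\Gamma_{Z_{i-1}}M$, we get one for $\RG(X,\tilde P_i\otimes\Gamma_{Z_{i-1}}M)$ by \cite[Lem.~4.5]{HR17}. The localization triangle then bounds $\RG(V_i,P_i\otimes M)$, and detection bounds $\Gamma_{Z_i}M|_{V_i}$. Since $V_i\to X$ has finite cohomological dimension, this bounds $\Gamma_{Z_i}M$.

So $\tilde P$ detects $|X|$. Applying this to all shifts of $M$ shows that $\tilde P^\vee$ is a generator with the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Clearly (2) implies (1). Let $P$ be a compact generator. The morphism $BG_x\to X$ is quasi-affine, so $P$ generates $\D(BG_x)$ \cite[Lem.~8.2]{HR17}. An irreducible representation that does not occur in the cohomology of $P$ occurs in no object of its localizing envelope. Hence (1) implies (3).

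Assume (3). Then $P$ is full, and every stabilizer has finitely many irreducible representations. Proposition~\ref{P:detect}(a) and Lemma~\ref{L:glue} give a compact generator that satisfies the bound. It lies in the thick closure of any other compact generator, so all of them satisfy such a bound. Condition (3) passes to every representable \'etale $X'\to X$, and Corollary~\ref{C:full}(1) provides the supports. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The three conditions are necessary by Theorem~\ref{T:A}, Lemma~\ref{L:groups}(1) and Proposition~\ref{P:necessary}.

Conversely, assume them. The points with $\Ga$ in their stabilizer have characteristic zero. They form a constructible set if the inertia is finitely presented (Lemma~\ref{L:approx}), and there are none if the stabilizers are proper. If there are finitely many residue characteristics, then $|X_\Q|$ is constructible. In each case Theorem~\ref{T:full} gives a full object. A proper group contains no $\Gm$, and neither does an affine group satisfying (i), by Lemma~\ref{L:groups}(2). So Proposition~\ref{P:detect}(b) or (c) applies at every point, and Lemma~\ref{L:glue} concludes.
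\end{proof}

The Corollary consists of special cases of Theorem~\ref{T:B}. We end with two examples.

\begin{example}\label{E:nonsep}
Let $R$ be a discrete valuation ring with residue characteristic $p$. Let $G$ be the non-separated \'etale group over $R$ with trivial generic fiber and closed fiber $\Z/p$. Then $BG$ is a regular Deligne--Mumford stack. If $R$ has characteristic $p$, then (iii) fails, and $\Dqc(BG)$ is not compactly generated at all (Proposition~\ref{P:necessary}). If $R$ has mixed characteristic, then (iii) holds, and $\Dqc(BG)$ has a single compact generator.
\end{example}

\begin{example}\label{E:uniform}
Let $E$ be an elliptic curve over $\bar\Q$, and let $G\to S=E^\vee$ be the universal extension of $E$ by $\Gm$. If $s$ is not a torsion point, then $G_s$ has only trivial representations. If $s$ has order $n_s$, the affinization of $G_s$ is a character $\theta_s$ of weight $n_s$ on $\Gm$; put $G'_s=\ker\theta_s^2$. Let $X$ be the limit, over finite sets $F$ of torsion points, of the stacks
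\[
B_{S\setminus F}G\ \sqcup\ \coprod_{s\in F}BG'_s.
\]
The transition maps are affine. Every stabilizer of $X$ has at most two irreducible representations, so (i)--(iii) hold. A perfect complex on $X$ comes from a finite stage, where it involves finitely many weights of $\Gm$. Restricting to $\mu_{2n_s}\subseteq G'_s$ shows that it does not contain $\theta_s$ when $n_s$ is large. By Theorem~\ref{T:A}, $X$ has no single compact generator.
\end{example}

\end{document}
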